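\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\title{A short proof that locally expanding graphs have long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Krivelevich's theorem on long cycles in locally expanding graphs by a single extremal choice, with no search tree and no auxiliary lemmas. The argument extends to directed graphs with the same bound.
\end{abstract}

\section{Introduction and main results}
Why should a graph have a long cycle, if all we know is that its vertex sets in some range of sizes have many neighbors? The purpose of this note is to answer this question in two paragraphs.

For a set $W$ of vertices of a graph $G$, write $N_G(W)$ for the set of vertices outside $W$ that are adjacent to some vertex of $W$. Brandt, Broersma, Diestel and Kriesell \cite{BBDK} used P\'osa's rotations to find a cycle of length at least $(\alpha+1)k$ when $\alpha\ge2$ and $|N_G(W)|\ge\alpha|W|$ for all sets of at most $k$ vertices. Krivelevich \cite[Theorem 1]{K}, in part with Alon, obtained the following result, which also applies when the expansion is very weak.

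\begin{thm}[Krivelevich]\label{th1}
Let $k\ge1$ and $t\ge2$ be integers, and let $G=(V,E)$ be a graph with $|V|>k$. If $|N_G(W)|\ge t$ whenever $k/2\le|W|\le k$, then some cycle of $G$ has length at least $t+1$.
\end{thm}

The proof in \cite{K} first shows that $G$ has a component on more than $k$ vertices, and takes a Depth First Search (DFS) tree of this component. One lemma then selects sibling subtrees of total size between $k/2$ and $k$. A second lemma places all their neighbors on a path from the root, and an edge back to this path closes the cycle. The recent variant of Anastos \cite{A} is proved in the same way. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan \cite[Lemma 2.4]{BHMSY} give a more economical version of the argument for strongly connected expanding digraphs. They replace the tree by a path, extended as long as its end can reach many vertices, and then select a union of the remaining branches with size in the required range.

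Each of these proofs builds a set of size between $k/2$ and $k$, and then applies the expansion assumption to it. We never build such a set. Instead we take a smallest set, of size at least $k/2$, whose neighborhood lies on a path with \emph{fewer than $t$ vertices}. The assumption forces this set to be large, minimality then forces it to be connected, and moving one of its vertices to the path produces the cycle. The search for a large component, the tree, and the selection of branches all become unnecessary.

The ingredients have well-known relatives. Extending a path into a large component is the path argument of Gy\'arf\'as \cite{G}. Shrinking a component while keeping its neighborhood inside a small structure is familiar from the separator theorem of Alon, Seymour and Thomas \cite{AST}. Our short path may also be viewed as a file of cops chasing a robber, as in Joret, Kami\'nski and Theis \cite{JKT}. Bang-Jensen and Larsen \cite{BL} move cops from cycle to cycle in order to extend to digraphs Birmel\'e's theorem \cite{B} that treewidth is less than circumference. What we contribute is the particular extremal choice, and the resulting proof of Theorem \ref{th1}.

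The applications in \cite{K} to Ramsey theory, random graphs and positional games obtain their cycles from a second theorem, proved there by another DFS argument. For completeness we deduce it from Theorem \ref{th1}, using the same counting as in \cite{K}.

\begin{thm}[Krivelevich]\label{th2}
Let $c_1>c_2>1$ be reals and let $k$ be a positive integer such that
$$
L:=\left(\frac k2-1\right)\left(\sqrt{c_1/c_2}-1\right)\ge2\,.
$$
Let $G$ be a graph with $n>k$ vertices and at least $c_1n$ edges, in which no set $R$ of at most $k$ vertices spans more than $c_2|R|$ edges. Then some cycle of $G$ has length at least $L+1$.
\end{thm}

Finally, our proof carries over to digraphs. Here $N^+_D(W)$ is the set of vertices outside $W$ that receive an arc from $W$.

\begin{thm}\label{th3}
Let $k\ge1$ and $t\ge2$ be integers, and let $D=(V,E)$ be a digraph with $|V|>k$. If $|N_D^+(W)|\ge t$ whenever $k/2\le|W|\le k$, then some directed cycle of $D$ has length at least $t+1$.
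\end{thm}

This is a local form of the lemma of Buci\'c et al., whose method can also be adapted to prove it.

Section \ref{sect2} contains a counting estimate, needed only for Theorem \ref{th2}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sect3}, and Theorem \ref{th3} in Section \ref{sect4}.

\medskip
\noindent{\bf Notation.} Graphs and digraphs are finite. A path is a sequence of distinct vertices, each joined to the next, and the empty path is allowed. We write $Pw$ for the path $P$ followed by the vertex $w$. The subgraph induced by $W$ is $G[W]$, and $G-W$ is the subgraph induced by the other vertices.

\section{Tools}\label{sect2}
\noindent{\bf From sparseness to expansion.} The following averaging argument is the one used in \cite{K}. It plays no part in the proof of Theorem \ref{th1}.

\begin{prop}\label{avg}
Let $c_1>c_2>0$, and let $W$ be a set of $m\ge2$ vertices in a graph $H$. Suppose that at least $c_1m$ edges meet $W$, while no $m$ vertices of $H$ span more than $c_2m$ edges. Then $|N_H(W)|\ge(m-1)\big(\sqrt{c_1/c_2}-1\big)$.
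\end{prop}

\begin{proof}
Put $s=|N_H(W)|$. Every edge meeting $W$ lies inside $W\cup N_H(W)$. Taking the expected number of edges in a uniformly random $m$-element subset of this set, we get
$$
c_2m\ \ge\ c_1m\cdot\frac{m(m-1)}{(m+s)(m+s-1)}\ \ge\ c_1m\left(\frac{m-1}{m+s-1}\right)^2.
$$
Hence $1+s/(m-1)\ge\sqrt{c_1/c_2}$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sect3}
\noindent{\bf Proof of Theorem \ref{th1}.}
A \emph{fence} of a set $W\subseteq V$ is a path in $G-W$ that contains $N_G(W)$ and has fewer than $t$ vertices. For example, the empty path is a fence of $V$. Let $W$ be a smallest set of size at least $k/2$ that has a fence, and let $P$ be a shortest fence of $W$. Since $|N_G(W)|<t$, the assumption gives $|W|>k$. It follows that $G[W]$ is connected. Otherwise $W$ splits into two non-empty parts with no edges between them, and $P$ is a fence of the larger part, contradicting the choice of $W$.

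As $P$ is shortest, its last vertex has a neighbor $w\in W$. (If $P$ is empty, take any $w\in W$.) Put $W'=W\setminus\{w\}$. The path $Pw$ avoids $W'$ and contains $N_G(W')$. But $|W'|\ge k$, so $W'$ has no fence. Hence $Pw$ has exactly $t$ vertices, and its first vertex $u$ has a neighbor $x\in W'$, since otherwise deleting $u$ would leave a fence of $W'$. Now follow $Pw$ from $u$ to $w$, take a path from $w$ to $x$ in $G[W]$, and return along the edge $xu$. This cycle contains $x$ and all $t$ vertices of $Pw$, so its length is at least $t+1$. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{th2}.}
Let $H$ be a smallest non-empty induced subgraph of $G$ with $|E(H)|\ge c_1|V(H)|$. Since $c_1>c_2$, it has more than $k$ vertices. Consider $W\subset V(H)$ with $k/2\le|W|\le k$. The condition $L\ge2$ implies $k>2$, and so $|W|\ge2$. By minimality, $H-W$ has fewer than $c_1(|V(H)|-|W|)$ edges, so at least $c_1|W|$ edges of $H$ meet $W$. Proposition \ref{avg} gives $|N_H(W)|\ge L$. Now apply Theorem \ref{th1} to $H$ with $t=\lceil L\rceil$. \hfill$\Box$

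\section{Results about directed graphs}\label{sect4}
In a digraph, the role of connectivity is taken by reachability from the end of the fence.

\medskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Given a directed path $P$ in $D-W$, call $w\in W$ an \emph{entry} if $Pw$ is a directed path. In particular, if $P$ is empty then every vertex of $W$ is an entry. Call $P$ a \emph{fence} of $W$ if it has fewer than $t$ vertices, it contains $N_D^+(W)$, and every vertex of $W$ can be reached in $D[W]$ from an entry. The empty path is a fence of $V$. Let $W$ be a smallest set of size at least $k/2$ that has a fence, and let $P$ be a fence of $W$. As before, $|W|>k$.

For a set $A$ of entries, let $R(A)$ consist of the vertices reachable from $A$ in $D[W]$, including those of $A$. No arc goes from $R(A)$ to $W\setminus R(A)$, so $P$ is a fence of $R(A)$. Choose $A$ minimal with $R(A)=W$. If $|A|\ge2$, split it into non-empty parts $A_1,A_2$. Then $R(A_1)$ and $R(A_2)$ are proper subsets of $W$ that cover $W$, and the larger one contradicts the choice of $W$. Thus a single entry $w$ reaches all of $W$ in $D[W]$.

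Put $W'=W\setminus\{w\}$. The path $Pw$ avoids $W'$ and contains $N_D^+(W')$, and every vertex of $W'$ can be reached in $D[W']$ from an out-neighbor of $w$. But $|W'|\ge k$, so $W'$ has no fence. Hence $Pw$ has exactly $t$ vertices. Its first vertex $u$ receives an arc from some $x\in W'$, since otherwise deleting $u$ would leave a fence of $W'$ (still ending at $w$, as $t\ge2$). The path $Pw$, a directed path from $w$ to $x$ in $D[W]$, and the arc $xu$ form a directed cycle of length at least $t+1$. \hfill$\Box$

\end{document}
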